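# Exact quantization of the intrinsic oscillations of one-dimensional quantum droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete Bogoliubov spectrum of a one-dimensional quantum droplet, governed by the quadratic-cubic Gross-Pitaevskii equation, is determined for an arbitrary norm $N$. The linearized problem is reduced to a three-term difference equation, which is solved by a convergent series. This yields an exact quantization rule, whose roots are in one-to-one correspondence with the bound modes, and an integral representation of the eigenfunctions. For large droplets the rule takes a closed form in terms of Gamma functions, with an exponentially small error up to the particle-emission threshold. It gives a formula for the critical norms at which new modes bind, previously known only from numerics. We also prove that each higher mode crosses the threshold exactly once, and that the breathing frequency stays below $0.92$ of the threshold and has exactly one maximum as a function of $N$.

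## I. Introduction

Quantum fluctuations can stabilize an ultracold Bose gas as a self-bound liquid [1]. Such droplets have been observed in dipolar gases [2] and in binary mixtures [3,4]. In one dimension (1D), the fluctuations supply an attraction that competes with a weak mean-field repulsion. The resulting Gross-Pitaevskii equation (GPE) has quadratic and cubic nonlinearities, and its ground state is known explicitly for every norm $N$ [5].

The dynamics of these droplets was explored by Astrakharchik and Malomed [6]. They estimated the breathing frequency with a Gaussian variational approximation (VA) and compared it with simulations. They observed that it peaks near $N\approx1$ and remains below the particle-emission threshold $|\mu|$, where $\mu$ is the chemical potential.

The closest work to ours is that of Tylutki, Astrakharchik, Malomed and Petrov [7]. They computed all discrete Bogoliubov frequencies $\omega_\eta$, $\eta=2,3,\dots$, numerically, together with the critical norms $N_3,\dots,N_7$ at which the higher modes leave the continuum. They also derived the acoustic limit $\omega_\eta\approx4\pi(\eta-1)/(27N)$, which requires $N\gg1$ and $\omega_\eta\ll|\mu|$. Other studies of free and trapped droplets use Monte Carlo input [8], numerical diagonalization, super-Gaussian ansätze and sum rules [9–11]. To our knowledge, the spectrum has not been obtained analytically at finite $N$, nor for large droplets at frequencies comparable to $|\mu|$.

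Here we solve this problem for all $N>0$ and all bound modes. The main result is the quantization rule (33). Two known tools enter the derivation.

The first is a conjugation of the linearized operators. It was found for pure powers by Chang, Gustafson, Nakanishi and Tsai [12], who deduced a fourth-order variational principle from it. Martel [13] extended it to the cubic-quintic equation, and Rialland [14] to general nonlinearities. We exploit a special feature of the droplet: one conjugated operator is free, and the potential of the other is the reciprocal of $1+\beta\cosh s$. The Laplace transform then obeys a three-term difference equation.

The second tool is the Hill-determinant method developed for the quantum Toda chain by Gutzwiller [15] and by Pasquier and Gaudin [16]. We adapt it to this difference equation, and show that the resulting condition neither misses modes nor has spurious roots.

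Section II introduces the model, reduces the Bogoliubov equations and establishes the general properties of the modes. In Secs. III A–III C we solve the difference equation and obtain a necessary and sufficient condition for a bound mode. Section III D treats the limit of large droplets, which fixes the quantum numbers. The quantization rule is stated in Sec. III E and applied in Sec. III F. Section IV concludes.

## II. Quantum droplets and their small perturbations

### A. Model system

In the units of Ref. [6], a symmetric mixture with net mean-field repulsion obeys

$$i\psi_t+\tfrac12\psi_{xx}-|\psi|^2\psi+|\psi|\psi=0 .\tag{1}$$

The droplet is $\psi=e^{-i\mu t}\phi(x)$, with [5]

$$\phi=3|\mu|V(s),\qquad V(s)=\frac1{1+\beta\cosh s},\qquad s=\sqrt{2|\mu|}\,x .\tag{2}$$

We parametrize the family by $\ell>0$:

$$\beta=\frac1{\cosh\ell},\qquad \mu=-\frac29\tanh^2\ell,\qquad N=\int\phi^2dx=\frac43(\ell-\tanh\ell).\tag{3}$$

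The norm increases with $\ell$. For a large droplet, $\ell$ is the half-width of the plateau in the variable $s$.

Linearizing with $\psi=e^{-i\mu t}(\phi+f_+\cos\omega t-if_-\sin\omega t)$ gives the Bogoliubov equations

$$L_+f_+=\varepsilon f_-,\qquad L_-f_-=\varepsilon f_+,\qquad \varepsilon=\omega/|\mu|,\tag{4}$$

$$L_-=H-3V+2\alpha V^2,\qquad L_+=H-6V+6\alpha V^2 .\tag{5}$$

Here $H=1-\partial^2$, $\partial=d/ds$ and $\alpha=1-\beta^2$. The continuum begins at $\varepsilon=1$. A *bound mode* is a square-integrable solution with $\varepsilon>0$. As in Ref. [7], the labels $\eta=0,1$ are reserved for the phase and translation zero modes, so $\eta=2$ is the breathing mode.

### B. Reduction of the Bogoliubov equations

The logarithmic derivative $r=V'/V$ satisfies

$$r^2=1-2V+\alpha V^2,\qquad r'=-V+\alpha V^2,\qquad r''=r(1+3r'-r^2).\tag{6}$$

With $A=\partial-r$ and $A^\dagger=-\partial-r$, these relations give

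$$A^\dagger A=L_-,\qquad AA^\dagger=H-V,\qquad L_+=H+6r'.$$

For any function $u$, direct multiplication yields

$$A(-\partial^2+u)A^\dagger=\partial^4+\partial\,(3r'-r^2-u)\,\partial+r'''-rr''-(ur)'+ur^2 .\tag{7}$$

Setting $u=1+6r'$ produces $AL_+A^\dagger$. Setting $u=1$ and reversing the sign of $r$ produces $A^\dagger HA$. The two expressions differ by $2(r''-r-3rr'+r^3)'$, which vanishes by Eq. (6). Therefore

$$AL_+A^\dagger=A^\dagger HA,\qquad A^2L_+L_-=(H-V)HA^2 .\tag{8}$$

This is the identity of Refs. [12–14], specialized to Eq. (1). It shows that $F=A^2f_-$ solves

$$(H-V)HF=\varepsilon^2F .\tag{9}$$

Conversely, by the adjoint identity, a solution of Eq. (9) gives a solution of Eq. (4) through $f_+=(A^\dagger)^2HF$ and $f_-=L_+f_+/\varepsilon$.

Both maps preserve square integrability, since the coefficients and all their derivatives are bounded. Both are injective for $\varepsilon\ne0$. Indeed, the kernel of $A^2$ is spanned by $V$ and $sV$, which are annihilated by $L_+L_-$. The kernel of $(A^\dagger)^2$ is spanned by the growing functions $1/V$ and $s/V$. Hence Eqs. (4) and (9) have the same nonzero eigenvalues, with the same multiplicities and parities.

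### C. General properties of the bound modes

In terms of $H^{1/2}F$, Eq. (9) is the eigenvalue problem for the self-adjoint operator $H^{1/2}(H-V)H^{1/2}$. This operator is positive, because $V\le1/(1+\beta)$. Its essential spectrum is $[1,\infty)$, because $V$ decays. The eigenvalues below the threshold, $\varepsilon_2^2\le\varepsilon_3^2\le\dots$, are thus the successive min-max values [17] of

$$\frac{\langle G,(H-V)G\rangle}{\langle G,H^{-1}G\rangle},\qquad G=HF .\tag{10}$$

Since $H-H^{-1}\ge-\partial^2$, their number does not exceed the number of bound states of $-\partial^2-V$, which is finite.

*The modes are nondegenerate.* With $\chi=-HF/\varepsilon$, Eq. (9) becomes

$$F''=F+\varepsilon\chi,\qquad \chi''=(1-V)\chi+\varepsilon F .$$

Consider the solution with $F\sim\chi\sim e^{-\sqrt{1+\varepsilon}\,s}$ at $s\to+\infty$. All coefficients on the right-hand sides are positive, so both functions remain positive and convex, and they grow as $s$ decreases. This solution is never a bound mode.

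For $\varepsilon<1$ the solutions decaying at $+\infty$ form a two-dimensional space, so there is at most one mode at each frequency. For $\varepsilon\ge1$ the solution just considered is the only candidate. There are therefore no modes in the continuum, in line with the general results of Ref. [18].

*Each mode binds once and for all.* The norm enters Eq. (10) only through $V$, which increases strictly with $N$ at every $s$. The min-max values are continuous and nonincreasing in $N$. Using the span of the first $\eta-1$ eigenfunctions as a trial space shows that $\varepsilon_\eta$ decreases strictly once it is below 1.

Thus there is a critical norm $N_\eta$ such that mode $\eta$ exists precisely for $N>N_\eta$. By nondegeneracy and continuity, its parity is the same along the whole branch.

### D. Limit cases of small and large droplets

At $N\to0$ one has $V\to\frac12\operatorname{sech}^2(s/2)$. In this limit the trial function $F=\operatorname{sech}(s/2)$ gives

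$$G=\tfrac34F+\tfrac12F^3,\qquad (H-V)G=\tfrac9{16}F-\tfrac58F^3+\tfrac54F^5 .$$

The numerator and denominator of Eq. (10) are $1231/336$ and $13/3$. Because $V$ only increases with $N$,

$$\varepsilon_2^2\le\frac{1231}{1456}<(0.92)^2\qquad\text{for all }N>0 .\tag{11}$$

In particular, $N_2=0$.

Small droplets have no odd modes. To see this, write Eq. (9) as $G=\frac12[(H-\varepsilon)^{-1}+(H+\varepsilon)^{-1}]VG$. After symmetrization with $V^{1/2}$ the operator on the right is positive, so an odd mode requires its trace on odd functions to be at least 1. The Dirichlet Green function of $c^2-\partial^2$ on $s>0$ has the diagonal $(1-e^{-2cs})/(2c)$. The trace is therefore at most

$$\int_0^\infty V\left(\frac s2+\frac14\right)ds ,$$

which tends to $\ln2+\frac14<1$ as $N\to0$.

For large droplets we need the two estimates

$$\varepsilon_2>\frac1\ell\quad(\ell\ge4),\qquad \lim_{\ell\to\infty}\ell\,\varepsilon_\eta=\frac{\pi(\eta-1)}2 .\tag{12}$$

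For the lower bounds, use $H^{-1}\le1$, together with $1-V\ge0$ everywhere and $1-V\ge\frac12$ for $|s|\ge\ell$. Comparison with a square well gives $\varepsilon_\eta\ge\kappa_{\eta-1}$, where $\kappa_j\ell+\arcsin(\sqrt2\kappa_j)=j\pi/2$. In particular, $\kappa_1\ge\pi/(2\ell+\sqrt2\pi)$, which exceeds $1/\ell$ for $\ell\ge4$.

For the upper bound, take the first $\eta-1$ Dirichlet eigenfunctions of the interval $|s|<\ell-\sqrt\ell$, on which $1-V\le2e^{-\sqrt\ell}$. Since $H^{-1}\ge1+\partial^2$, for large $\ell$ we get

$$\varepsilon_\eta^2\le\frac{\kappa^2+2e^{-\sqrt\ell}}{1-\kappa^2},\qquad \kappa=\frac{\pi(\eta-1)}{2(\ell-\sqrt\ell)} .$$

This proves Eq. (12), and also shows that every $N_\eta$ is finite.

### E. Conditions of applicability

Equation (1) describes the in-phase motion of a weakly interacting mixture whose residual mean-field coupling is much smaller than the intraspecies one [5,6]. Throughout this paper, "exact" refers to the linearization of that equation. Spin excitations, external trapping and higher-order quantum corrections are outside the model.

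## III. Intrinsic excitations in a droplet of arbitrary size

### A. The difference equation

Let $0<\varepsilon<1$, and define

$$a=\sqrt{1-\varepsilon},\quad b=\sqrt{1+\varepsilon},\quad q=\Big(\sqrt{\varepsilon^2+\tfrac14}-\tfrac12\Big)^{1/2},\quad p=\sqrt{1+q^2},\quad z=e^{-2\ell}.\tag{13}$$

The numbers $a$ and $b$ are the decay rates in the vacuum. In the uniform liquid, $q$ is the phonon wave number and $p$ is the decay rate of the evanescent wave. Note that $\varepsilon=pq$, $1<b<3/2$ and $a+b<2$. We also set

$$P(\lambda)=(\lambda^2-a^2)(\lambda^2-b^2),\qquad Q(\lambda)=(\lambda^2+q^2)(\lambda^2-p^2),$$

$$U(\lambda)=\frac{Q}{P}-1=\frac{\lambda^2-1}{P}=\frac12\left(\frac1{\lambda^2-a^2}+\frac1{\lambda^2-b^2}\right).\tag{14}$$

Equation (9) reads $P(\partial)F=VHF$. Dividing by $V$ turns it into

$$\beta\cosh s\;P(\partial)F+Q(\partial)F=0 .$$

A bound mode and its derivatives are $O(e^{-a|s|})$, so $P(\partial)F=VHF=O(e^{-(1+a)|s|})$. The transform

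$$y(\lambda)=\int_{-\infty}^{\infty}e^{-\lambda s}P(\partial)F\,ds$$

is therefore analytic for $|\mathrm{Re}\,\lambda|<1+a$ and bounded on closed substrips. For $|\mathrm{Re}\,\lambda|<a$ it satisfies

$$y(\lambda+1)+y(\lambda-1)=-2\cosh\ell\,[1+U(\lambda)]\,y(\lambda).\tag{15}$$

A mode of parity $\tau=\pm1$ has $y(-\lambda)=\tau y(\lambda)$.

All our results are expressed through a single function,

$$J(\lambda)=1+\sum_{j\ge1}\ \sum_{0=n_0<n_1<\dots<n_j}\ \prod_{m=1}^jh_{n_m-n_{m-1}}U(\lambda+n_m),\qquad h_n=\frac{(1+z)(1-z^n)}{1-z}.\tag{16}$$

For any complex $|z|<1$, the series is majorized by

$$\prod_{n\ge1}\left(1+\frac{1+|z|}{1-|z|}\,|U(\lambda+n)|\right),$$

so it converges absolutely for every droplet. The same bound shows that $J\to1$ as $\mathrm{Re}\,\lambda\to+\infty$, and as $|\mathrm{Im}\,\lambda|\to\infty$ in vertical strips. Each $U(\lambda+n)$ occurs at most once in each term. Hence $J$ has at most simple poles at $\pm a-n$ and $\pm b-n$, $n\ge1$, with the orders adding when poles coincide.

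Summing over $n_1$ last gives $J(\lambda)=1+\sum_{n\ge1}h_nU(\lambda+n)J(\lambda+n)$. It follows that

$$J(\lambda-1)-J(\lambda)=(1+z)\sum_{n\ge0}z^nU(\lambda+n)J(\lambda+n),\tag{17}$$

$$J(\lambda-1)+zJ(\lambda+1)=(1+z)[1+U(\lambda)]J(\lambda).\tag{18}$$

Now define

$$E(\lambda)=e^{-\ell\lambda}J(\lambda)\sin\pi(\lambda-a)\sin\pi(\lambda-b).\tag{19}$$

The sines cancel the poles at $a-n$ and $b-n$, so $E$ is analytic for $\mathrm{Re}\,\lambda>-1-a$. By Eq. (18),

$$E(\lambda+1)+E(\lambda-1)=2\cosh\ell\,[1+U(\lambda)]\,E(\lambda).\tag{20}$$

Since $U$ is even, $E(-\lambda)$ obeys the same equation. Multiplying either solution by a function that changes sign under $\lambda\to\lambda+1$ gives a solution of Eq. (15).

For taking limits it is useful to remove all the poles of $J$. Write $\Gamma(u\pm v)=\Gamma(u+v)\Gamma(u-v)$. Then

$$K(\lambda)=\frac{J(\lambda)}{\Gamma(1+\lambda\pm a)\Gamma(1+\lambda\pm b)},\qquad K(\lambda)\big|_{z=0}=\frac1{\Gamma(1+\lambda\pm iq)\Gamma(1+\lambda\pm p)} .\tag{21}$$

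The second formula holds because $J=\prod_{n\ge1}Q(\lambda+n)/P(\lambda+n)$ at $z=0$. The function $K$ is entire in $\lambda$, analytic in $|z|<1$, and jointly continuous in these variables and in $\varepsilon\in[0,1]$. By the reflection formula,

$$E(\lambda)=\pi^2e^{-\ell\lambda}K(\lambda)\,\frac{\Gamma(1+a+\lambda)\Gamma(1+b+\lambda)}{\Gamma(a-\lambda)\Gamma(b-\lambda)} .\tag{22}$$

### B. The Hill determinant

Consider the discrete Wronskian of the two solutions of Eq. (20):

$$\begin{aligned}\Delta(\lambda)&=\frac{E(\lambda)E(-\lambda-1)-E(\lambda+1)E(-\lambda)}{2\sinh\ell}\\&=(\sin^2\pi\lambda-\sin^2\pi a)(\sin^2\pi\lambda-\sin^2\pi b)\,\frac{J(\lambda)J(-\lambda-1)-zJ(\lambda+1)J(-\lambda)}{1-z}.\end{aligned}\tag{23}$$

Equivalently,

$$(1-z)\Delta(\lambda)=\pi^4\left[K(\lambda)K(-\lambda-1)-zP(\lambda)P(\lambda+1)K(\lambda+1)K(-\lambda)\right].\tag{24}$$

Thus $\Delta$ is entire in $\lambda$ and extends continuously to $\varepsilon=1$ and to $z=0$. It has period 1 by Eq. (20). It is invariant under $\lambda\to-\lambda-1$, and hence even. Finally, $\Delta/\sin^4\pi\lambda\to1$ as $|\mathrm{Im}\,\lambda|\to\infty$. It is therefore a monic quadratic polynomial in $\sin^2\pi\lambda$, with real coefficients.

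We claim that, for all $0<\varepsilon\le1$ and $0\le z<1$,

$$\Delta(\lambda)=(\sin^2\pi\lambda+\sinh^2\pi k)(\sin^2\pi\lambda-\sin^2\pi\nu),\qquad k>0,\quad 0<\nu<\min(\tfrac12,1-a).\tag{25}$$

It suffices to show that $\Delta$ is negative at $\lambda=0$ and positive at $\lambda=\min(\frac12,1-a)$. We use the following signs: $U>0$ on $(a,1)$ and on $(b,\infty)$, $U(1)=0$, and $1+U<0$ on $[0,a)$. By Eq. (16), $J(\lambda)\ge1$ whenever all $U(\lambda+n)$ with $n\ge1$ are nonnegative.

(i) Equations (18) and (23) give

$$(1-z)\Delta(0)=-\sin^2\pi a\,\sin^2\pi b\;J(0)\left[\frac{(1+z)\varepsilon^2}{a^2b^2}J(0)+2zJ(1)\right].$$

Since $J(0),J(1)\ge1$, this is negative, also in the limit $a\to0$.

(ii) For $a<\frac12$, the function $U$ is positive at all half-integers. Equation (17) then gives $J(-\frac12)>J(\frac12)\ge1$, so

$$(1-z)\Delta(\tfrac12)=\cos^2\pi a\,\cos^2\pi b\left[J(-\tfrac12)^2-zJ(\tfrac12)^2\right]>0 .$$

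As $a\to\frac12$, Eq. (18) shows that $J(-\frac12)$ has a simple pole with a nonzero residue, while $J(\frac12)$ stays finite. The limit of $\Delta(\frac12)$ is therefore positive too.

(iii) For $a>\frac12$, the values $J(a)$, $J(1-a)$ and $J(2-a)$ are finite and positive, because $1+a>b$ and $2-a>b$. Since $1+U(1-a)<0$, Eq. (18) gives $J(-a)<0$. Now let $\lambda\to a$ in $\Delta(\lambda-1)$. Only the pole $J(\lambda-1)\simeq(1+z)J(a)/[4a(\lambda-a)]$ contributes, and

$$(1-z)\Delta(1-a)=\frac{\pi(1+z)}{4a}\,\sin2\pi a\;\sin\pi(a+b)\;\sin\pi(a-b)\;J(a)J(-a).$$

All three sines are negative, so this is positive. Equation (25) is proved.

The exponents $k$ and $\nu$ are continuous functions of $\varepsilon$ and $z$, determined by

$$\sinh^2\pi k\,\sin^2\pi\nu=-\Delta(0),\qquad \cosh^2\pi k\,\cos^2\pi\nu=\Delta(\tfrac12).$$

At $z=0$, Eqs. (21) and (24) give $k=q$ and $\nu=p-1$. Thus $k$ is the phonon wave number, renormalized by the finite size of the droplet.

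We also need $E(-\nu)\ne0$ and $E(\pm ik)\ne0$. For the first, Eq. (25) gives $a<1-\nu<1$ and $2-\nu>b$. Hence $J(-\nu)\ge1$, and neither sine in Eq. (19) vanishes.

For the second, put $w_n=e^{-\ell n}J(n+ik)$. Multiply the recurrence for $w_n$ by $\bar w_n$, sum over $n\ge1$ and take the imaginary part:

$$\mathrm{Im}(w_0\bar w_1)=2\cosh\ell\sum_{n\ge1}|w_n|^2\,\mathrm{Im}\,U(n+ik).$$

Every $\mathrm{Im}\,U(n+ik)$ is negative by Eq. (14). So $J(ik)=w_0\neq0$, and therefore $E(\pm ik)\neq0$.

### C. The condition for a bound mode

#### 1. Necessity

Let $y$ be the transform of a mode with parity $\tau$, and form

$$S(\lambda)=y(\lambda)E(-\lambda-1)+y(\lambda+1)E(-\lambda).\tag{26}$$

This function is analytic in the strip $-1-a<\mathrm{Re}\,\lambda<a$, whose width exceeds 1. Equations (15) and (20) give $S(\lambda-1)=-S(\lambda)$, so $S$ extends to an entire antiperiodic function. It is $O(e^{2\pi|\mathrm{Im}\,\lambda|})$, so its Fourier series contains only the harmonics $e^{\pm i\pi\lambda}$.

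By parity, $S(-\lambda)=-S(-\lambda-1)=-\tau[y(\lambda+1)E(\lambda)+y(\lambda)E(\lambda+1)]$. Eliminating $y(\lambda+1)$ between this relation and Eq. (26) gives

$$2\sinh\ell\;\Delta(\lambda)\,y(\lambda)=W(\lambda)\equiv S(\lambda)E(\lambda)+\tau S(-\lambda)E(-\lambda),\tag{27}$$

which holds throughout $|\mathrm{Re}\,\lambda|<1+a$ by analyticity. In particular, $S\not\equiv0$, and $W$ vanishes at the zeros $\nu$ and $ik$ of $\Delta$.

Expand $S$ in the basis $\sin\pi(\lambda\pm\nu)$. Since $E(-\nu)\ne0$ and $\sin2\pi\nu\ne0$, the condition $W(\nu)=0$ fixes $S$ up to normalization:

$$S(\lambda)=\sin\pi(\lambda+\nu)+\tau\rho\sin\pi(\lambda-\nu),\qquad \rho=\frac{E(\nu)}{E(-\nu)} .\tag{28}$$

The number $\rho$ is real. The remaining condition, $W(ik)=0$, becomes

$$\bar Z_\tau+\tau Z_\tau=0,\qquad Z_\tau=E(-ik)\left[\sin\pi(ik-\nu)+\tau\rho\sin\pi(ik+\nu)\right].\tag{29}$$

#### 2. Sufficiency

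Suppose now that Eq. (29) holds. Define $S$ by Eq. (28) and $y$ by Eq. (27). Then $y$ solves Eq. (15). It is not identically zero, because the Wronskian $\Delta$ of $E(\lambda)$ and $E(-\lambda)$ is not.

We check that $y$ has no poles in $|\mathrm{Re}\,\lambda|\le1$. The zeros of $\Delta$ in this strip are simple and lie at $\pm ik$, $\pm\nu$, $\pm1\pm ik$ and $\pm(1-\nu)$. By construction and by $W(-\lambda)=\tau W(\lambda)$, the function $W$ vanishes at $\pm ik$ and $\pm\nu$. For the other zeros we use the identity

$$E(\lambda)W(\lambda+1)+E(\lambda+1)W(\lambda)=-2\tau\sinh\ell\;S(-\lambda)\Delta(\lambda)$$

at $\lambda=\pm ik$ and $\lambda=-\nu$, where $E\ne0$. It gives $W(1\pm ik)=W(1-\nu)=0$, and parity supplies the mirror points.

So $y$ is analytic in the strip. By Eqs. (19) and (25), it is $O(e^{-\pi|\mathrm{Im}\,\lambda|})$ there. We may therefore invert the transform and shift the contour by $\pm1$, which turns Eq. (15) back into Eq. (9). Up to normalization, the eigenfunction is

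$$F(s)=\int_{-\infty}^\infty\frac{W(i\xi)}{P(i\xi)\,\Delta(i\xi)}\,e^{i\xi s}\,d\xi .\tag{30}$$

It is smooth and square integrable, since $P(i\xi)\ge a^2b^2>0$, and it has parity $\tau$.

#### 3. The phase

The bracket in Eq. (29) equals

$$-(1-\tau\rho)\sin\pi\nu\cosh\pi k+i(1+\tau\rho)\cos\pi\nu\sinh\pi k ,$$

which cannot vanish. Hence $Z_\tau\ne0$ on the whole domain $0<\varepsilon\le1$, $N>0$, and it has a continuous argument $\Phi_\tau(\varepsilon,N)$ there. We have shown that a frequency $0<\varepsilon<1$ carries an even mode if and only if $\cos\Phi_+=0$, and an odd mode if and only if $\sin\Phi_-=0$.

### D. The phase of a large droplet

At $z=0$ we have $k=q$, $\nu=p-1$ and $\rho=0$. By Eqs. (21) and (22) and the reflection formula, $e^{-ik\ell}Z_\tau$ then reduces to

$$\pi\,|\sin\pi(p+iq)|^2\,\frac{\Gamma(p+iq)\,\Gamma(1+a-iq)\,\Gamma(1+b-iq)}{\Gamma(1-2iq)\,\Gamma(1+p-iq)\,\Gamma(a+iq)\,\Gamma(b+iq)} .$$

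Its argument is

$$\delta=\arg\frac{\Gamma(1+2iq)\,\Gamma(p+iq)\,\Gamma(1+p+iq)}{\Gamma(a+iq)\,\Gamma(1+a+iq)\,\Gamma(b+iq)\,\Gamma(1+b+iq)} .\tag{31}$$

We choose $\delta$ continuous, with $\delta\to0$ as $\varepsilon\to0$. We fix the branch of $\Phi_\tau$ by requiring $\Phi_\tau-k\ell\to\delta$ as $\ell\to\infty$ at fixed $\varepsilon$.

The frequency of a given mode tends to zero as the droplet grows, so we need an error estimate that is uniform in $\varepsilon$. By Eq. (12), it suffices to treat $1/\ell\le\varepsilon\le1$. For large $\ell$ we then have $z\ll\varepsilon^6$. All constants below are independent of $\varepsilon$ and $\ell$.

By analyticity in $z$, the function $K$ (on compact sets of $\lambda$) and the coefficients of the quadratic (25) differ from their values at $z=0$ by $O(z)$. At $z=0$ the two roots of the quadratic are separated by a distance of order $\varepsilon^2$, so they move by $O(z/\varepsilon^2)$. Since $q$ is of order $\varepsilon$ and $p-1$ is of order $\varepsilon^2$,

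$$k=q+O(z/\varepsilon^3),\qquad \nu=p-1+O(z/\varepsilon^4).$$

Next we estimate the factors of $Z_\tau$ with Eq. (22). The quantities $a+\nu$ and $|a+ik|$ are bounded away from zero, so the Gamma functions displayed there cause no loss.

At $z=0$, one has $K(p-1)=0$, while $|K(1-p)|$ is of order $\varepsilon^2$. Hence $K(\nu)=O(z/\varepsilon^4)$ and $\rho=O(z/\varepsilon^6)$. The two sines in Eq. (29) have equal moduli, so the term with $\rho$ changes the phase by $O(z/\varepsilon^6)$. The factors $K(-ik)$ and $\sin\pi(ik-\nu)$ have moduli of order $\varepsilon$ at $z=0$, and they change by $O(z/\varepsilon^4)$. Collecting these errors and using $1/\varepsilon\le\ell$, we find

$$\Phi_\tau=q\ell+\delta+O(\ell^6e^{-2\ell}),\qquad 1/\ell\le\varepsilon\le1 .\tag{32}$$

### E. The quantization rule

Follow the branch $\varepsilon_\eta(N)$, whose parity $\tau$ is fixed. Along it, $\Phi_\tau$ is continuous and takes values in a discrete set, so it is constant. Equations (12) and (32) show that its limit as $N\to\infty$ is $\pi(\eta-1)/2$. By Sec. III C, this also forces $\tau=(-1)^\eta$. Writing out $\Phi_\tau$, we arrive at the main result:

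$$\boxed{\,k\ell+\arg\Big\{J(-ik)\sin\pi(a+ik)\sin\pi(b+ik)\big[\sin\pi(ik-\nu)+(-1)^\eta\rho\sin\pi(ik+\nu)\big]\Big\}=\frac{\pi(\eta-1)}2\,}\tag{33}$$

Here $J$ is the series (16), $k$ and $\nu$ are given by Eq. (25), $\rho$ is given by Eq. (28), and the branch of the argument is the one fixed in Sec. III D.

Conversely, any root $0<\varepsilon<1$ of Eq. (33) is the frequency of some mode $\eta'$ of the same parity. That mode has the phase $\pi(\eta'-1)/2$, so $\eta'=\eta$. We have proved the following statement.

*For every $N>0$ and every integer $\eta\ge2$, Eq. (33) has exactly one root $\varepsilon_\eta\in(0,1)$ if $N>N_\eta$, and none otherwise. The frequencies of the bound modes of the droplet are precisely $\omega_\eta=\frac29\varepsilon_\eta\tanh^2\ell$. Mode $\eta$ is nondegenerate, has parity $(-1)^\eta$, and is given by Eq. (30) through $f_+=(A^\dagger)^2HF$.*

For large droplets, Eq. (3) gives $\ell=3N/4+1+O(z)$ and $|\mu|=2/9+O(z)$. Equation (32) then reduces the rule to the closed form

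$$\left(\frac{3N}4+1\right)q+\delta(q)=\frac{\pi(\eta-1)}2+O(N^6e^{-3N/2}),\qquad \omega_\eta=|\mu|\,q\sqrt{1+q^2}.\tag{34}$$

The error is uniform over all bound modes, including those next to the threshold. Equation (34) is the condition for a standing sound wave, with $\delta$ the phase shift produced by each edge of the droplet.

### F. Applications

#### 1. The breathing mode

Equation (11) shows that the breathing mode is bound at every norm, with $\omega_2<0.92|\mu|$. This proves the absence of linear self-evaporation of this mode that was observed in Refs. [6,7]. The supremum of $\omega_2/|\mu|$ is approached as $N\to0$, where its numerical value is $0.8904$ [7].

The single peak of $\omega_2(N)$ seen in Ref. [6] also follows from Eq. (10). At every $s$, the potential $V$ is a convex function of $\beta$. Hence $\varepsilon_2^2$ is an infimum of concave functions of $\beta$, and is itself concave. Therefore

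$$\ln\omega_2=\ln\tfrac29+\ln(1-\beta^2)+\tfrac12\ln\varepsilon_2^2$$

is strictly concave on $0<\beta<1$. It tends to $-\infty$ at both ends, by Eqs. (11) and (12). Since $N$ is monotonic in $\beta$, the frequency rises strictly to a unique maximum and then falls strictly.

To obtain the large-$N$ expansion, let $D(u)=\frac{d}{du}\ln[\Gamma(u)\Gamma(1+u)]$ and let $\gamma$ be Euler's constant. Equation (31) gives

$$\delta=-2\gamma q+\tfrac83\zeta(3)q^3+q\,[D(p)-D(a)-D(b)]+\tfrac16D''(1)q^3+O(q^5),$$

where $D(1)=1-2\gamma$, $D'(1)=\pi^2/3-1$ and $D''(1)=2-4\zeta(3)$. Up to $O(q^4)$, we have

$$p-1=\tfrac12q^2,\qquad a+b-2=-\tfrac14q^2,\qquad (a-1)^2+(b-1)^2=\tfrac12q^2 .$$

It follows that

$$\delta=-q+\left(3\zeta(3)+\frac{\pi^2}4-\frac{11}{12}\right)q^3+O(q^5).\tag{35}$$

Solving Eq. (34) at fixed $\eta$ yields

$$\omega_\eta=\frac{4\pi(\eta-1)}{27N}\left[1+\frac{2\pi^2(\eta-1)^2}{9N^2}\left(1-\frac CN\right)+O(N^{-4})\right],\tag{36}$$

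with $C=8\zeta(3)+2\pi^2/3-22/9\approx13.75$. All higher powers of $1/N$ follow from Eq. (34) in the same way.

The leading term is the acoustic result of Ref. [7]. For the breathing mode it equals $0.465/N$, whereas the VA of Ref. [6] gives $0.481/N$. The two corrections in Eq. (36) come from the bulk dispersion and from the edges, respectively, and they have opposite signs.

#### 2. The critical norms

Mode $\eta=3$ is odd, so $N_3>0$ by Sec. II D. Hence $N_\eta>0$ for every $\eta\ge3$, and each of these modes crosses the threshold exactly once. As $N$ decreases to $N_\eta$, we have $\varepsilon_\eta\to1$. By continuity, $N_\eta$ solves Eq. (33) at $\varepsilon=1$.

At the threshold $a=0$, $b=\sqrt2$ and $p=1/q_*$, where

$$q_*=\left(\frac{\sqrt5-1}2\right)^{1/2},\qquad \delta_*=\delta(q_*)\approx1.8890 .$$

Every droplet has finitely many modes, so $N_\eta\to\infty$ as $\eta\to\infty$. Equation (32) therefore gives

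$$N_\eta=\frac{2\pi(\eta-1)}{3q_*}-\frac43\left(1+\frac{\delta_*}{q_*}\right)+O(\eta^6e^{-\pi\eta/q_*})\approx2.66411\,(\eta-1)-4.5371 .\tag{37}$$

The table compares this formula, without its error term, with the published numerical values. There are no adjustable parameters.

| $\eta$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| Eq. (37) | 0.7911 | 3.4552 | 6.1193 | 8.7834 | 11.4475 |
| Ref. [7] | 0.774 | 3.453 | 6.119 | 8.783 | 11.447 |

The largest deviation occurs for $\eta=3$, where the droplet has no plateau and the full rule is needed. At $\varepsilon=1$ and $N=0.774$, that is, $z\approx0.0516$, a hand evaluation using Eqs. (18) and (21) gives $k\approx0.828$, $\nu\approx0.267$ and $\Phi_-\approx3.14$. This agrees with the value $\pi$ required by Eq. (33). These comparisons are checks only and play no part in the derivation.

## IV. Conclusion

We have obtained the complete discrete Bogoliubov spectrum of the 1D quantum droplet at arbitrary norm. The frequencies are the roots of one transcendental equation, Eq. (33), built from an absolutely convergent series, and the eigenfunctions are given by Eq. (30). For large droplets the rule becomes the Gamma-function formula (34), which holds with exponential accuracy up to the emission threshold and yields the critical norms (37). We have also proved that the breathing mode is always bound, that its frequency has a single maximum, and that each higher mode crosses the threshold once.

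Our analysis concerns small oscillations, so it does not cover the collisions and fragmentation simulated in Ref. [6]. A natural next step is to continue the solution above the threshold, where it should describe the scattering of atoms by a droplet. Together with Eq. (30), that would provide the input for calculating the nonlinear damping of the breathing mode.
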